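# Damped Electronic Dynamics with a Convergence Rate Independent of Gap, Cell Size and Cutoff

Claude

*Autonomous unpublished manuscript*

**Abstract.** Damped second-order dynamics minimizes the Kohn–Sham energy in a number of steps set by the square root of the ratio between the extreme eigenvalues of the preconditioned Hessian. With the usual fictitious mass this ratio diverges when the gap closes and, in a metal, when the cell grows. We construct a mass operator for which the ratio is at most 52 for the Hartree functional, in any cell and for any nonzero gap. Exchange and correlation multiply this number by a stability factor. The Coulomb interaction is not modified, and neither crystalline order nor smearing is assumed. For $N$ orbitals in a basis of size $n$, one step costs $nN^2$ operations up to logarithms, like a step of steepest descent. The mass can be built at the same cost for every system on a real-space grid with a local potential, and in a plane-wave basis whenever the density of occupied states is bounded. The gap then enters the total work only through logarithms. For all other plane-wave systems we lower the exponent of the inverse gap from 1/2 to 2/5. The bounds hold near a minimum, and apply exactly to self-consistent linear response.

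## I. Introduction

Fictitious dynamics [1] reaches the electronic ground state by repeatedly applying the Hamiltonian to the occupied orbitals and restoring their orthonormality. With $N$ orbitals and $n\gg N$ basis functions a step takes about $nN^2$ operations. The efficiency of the method therefore depends on the number of steps.

Tassone, Mauri and Car [2] showed that, close to the minimum, a suitably damped second-order dynamics needs a number of steps proportional to $\sqrt{K_{\max}/K_{\min}}$. Here $K_{\max}$ and $K_{\min}$ are the extreme eigenvalues of the Hessian divided by the fictitious mass. The standard bound for conjugate gradients has the same form. They also identified three reasons why the ratio can be large. The first is the kinetic energy at large wavevector, which they compensated with a wavevector-dependent mass (see also Ref. [3]). The second is a small gap $g$, since $K_{\min}\propto g$ in the non self-consistent problem. The third is charge sloshing, which makes $K_{\max}$ grow like the length $L$ of a metallic cell. Their remedy for sloshing is a Yukawa interaction. In a metal it must be kept until convergence, so it changes the functional.

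Later work has mostly treated the last two difficulties separately. Rigorous local rates were derived in Ref. [4], and they retain the dependence on the gap. Additional empty bands improve the conditioning of the Sternheimer equations [5]. Sloshing is commonly reduced with a model of the dielectric matrix [6,7], and the two devices have been combined in response calculations [8]. Convergence has been proved for the Kerker model in the case of small defects in a crystal at positive temperature [9]. Size-independent iteration bounds, polynomial in the inverse accuracy, are known for the Hartree free energy with a summable interaction [10].

One can also precondition with the actual dielectric matrix [11], but the sum over transitions then scales as $N^4$. Low-rank representations lower this cost [12]. We know of no bound for these schemes that is uniform in gap, cell and cutoff at the cost of an ordinary step. Dense linear algebra avoids the conditioning problem, but requires at least the $n^3$ operations of a full diagonalization.

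In this paper we remove all three sources of slow convergence together. We construct a mass for which

$$K_{\max}/K_{\min}\le 52\,\sigma ,$$

where $\sigma$ depends only on the relative effect of the exchange-correlation kernel and equals 1 in the Hartree approximation. The construction has two parts. We first extend $O(N)$ plane waves to a subspace that represents the low-lying empty states accurately enough to remove the gap. We then add the Hartree term to the mass. Inverting the result requires a dielectric matrix, which we replace by a random sample of its terms. We prove that about $N$ terms suffice, each costing about as much as one application of the Hamiltonian to a single orbital.

Several of the tools are borrowed. The subspace is an approximate form of Löwdin partitioning and of the multiscale basis of Målqvist and Peterseim [13], used in a two-level additive preconditioner [14]. The sampling procedure is the recursive leverage-score method of Refs. [15], which has been applied to tensor-product matrices in Ref. [16]. Our contribution is a mass to which these tools apply at the cost of a single step, and the resulting uniform bounds for the self-consistent problem.

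The paper is organized as follows. Sec. II gives the expansion of the energy and our hypotheses. Sec. III treats damped dynamics with an operator mass, and Sec. IV constructs the mass. In Sec. V we count the modes that have to be sampled. Sec. VI collects the operation count and states the final result, and Sec. VII contains our conclusions.

## II. Second order expansion about a reference state

We use atomic units and an orthorhombic periodic cell of volume $\Omega$, with $N$ real, doubly occupied orbitals. We consider two discretizations.

- A basis of $n$ plane waves, with kinetic energy $T(q)=q^2/2$. The pseudopotential may be nonlocal, with $O(N)$ projectors.
- A cubic grid of $n$ points and spacing $a$, with a local potential and the seven-point Laplacian, $T(q)=\sum_j(1-\cos q_ja)/a^2$.

In both cases a density is a vector of dimension $O(n)$. Applying the Kohn–Sham Hamiltonian $H$ to one orbital takes $O(n(N+\log n))$ operations.

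Let $\Psi=(\psi_1,\dots,\psi_N)$ be orthonormal reference orbitals and let $H$ be their Hamiltonian. We rotate them so that $\Psi^TH\Psi$ is diagonal, with entries $\varepsilon_1\le\dots\le\varepsilon_N$, and put $Q=1-\Psi\Psi^T$. Nearby states are written as $(\Psi+X)(1+X^TX)^{-1/2}$, where the columns $x_i$ of $X$ lie in the range of $Q$. The energy is

$$E(X)=E(0)+4\langle X,QH\Psi\rangle+2\langle X,KX\rangle+o(\|X\|^2),\tag{1}$$

with

$$K=D+J^T(w+f)J,\qquad (DX)_i=A_ix_i,\qquad A_i=Q(H-\varepsilon_i)Q,\qquad JX=\sum_i\psi_ix_i .\tag{2}$$

Here $w$ and $f$ are four times the Coulomb and exchange-correlation kernels. Thus $w(0)=0$, and $w(p)=16\pi/p^2\le 8\pi/T(p)$ otherwise. We write $K_0=D+J^TwJ$ and $A=A_N$. Operators such as $A_i$ are inverted on the range of $Q$, and inequalities between operators refer to quadratic forms.

We make three hypotheses.

(i) The potential is bounded: $\|H-T-\varepsilon_i\|\le E_p/2$ for all $i$, with $E_p\ge1$.

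(ii) There is a number $g>0$ with $A\ge g$ on the range of $Q$. At the minimum, $g$ is the gap or any lower bound to it. It may be arbitrarily small, as in a large closed-shell metallic cell.

(iii) The state is stable: $s_1K_0\le K\le s_2K_0$ with $s_1>0$. We put $\sigma=s_2/s_1$.

For a negative kernel $f$, such as that of local exchange, one can take $s_2=1$. Then $\sigma$ is large only if exchange and correlation nearly cancel the stiffness of some mode.

The kinetic mass of Ref. [2] is, up to a constant factor and a factor of at most 2,

$$\mu=T+E_p .$$

By (i), for any shift $0\le\omega\le E_p/2$ we have on the range of $Q$

$$\mu-2E_p\le A_i+\omega\le\mu .\tag{3}$$

For the operation count we set $\ell=E_p^{-1/2}$. We assume that the edges of the cell are at least $\ell$, that $a\le\ell$, and that the volume per orbital is bounded, $\Omega/\ell^3=O(N)$. Let $m$ be the number of wavevectors with $T(q)<2E_p$. Sums over $q$ run over the reciprocal lattice of the cell, restricted to the Brillouin zone in the case of a grid. Since $T(q)\ge 2q^2/\pi^2$, comparison with an integral gives

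$$\Theta\equiv\frac1\Omega\sum_q\frac1{\mu(q)^2}=O(E_p^{-1/2}),\qquad m\le 9E_p^2\,\Omega\,\Theta=O(N).\tag{4}$$

Our construction is random and is allowed to fail with probability $\eta$. The symbol $\tilde O$ hides fixed powers of

$$\mathcal L=\log\big[n\sigma(2+E_p/g)/\eta\big].$$

We count arithmetic operations in exact arithmetic.

## III. Damped second order dynamics with an operator mass

Let $G(X)=\nabla E(X)/4$. With $\Phi=\Psi+X$ and $S=1+X^TX$,

$$G(X)=Q(1-\Phi S^{-1}\Phi^T)\,H[X]\,\Phi S^{-1},$$

where $H[X]$ is the Hamiltonian of the displaced state. This is evaluated in $\tilde O(nN^2)$ operations. For a fixed positive operator $M$ we consider the dynamics $M\ddot X+2\gamma M\dot X=-G(X)$. Central differences with time step $\Delta$ give

$$X_{k+1}=X_k+r^2(X_k-X_{k-1})-\alpha M^{-1}G(X_k),\qquad X_{-1}=X_0=0,\tag{5}$$

where $r^2=(1-\gamma\Delta)/(1+\gamma\Delta)$ and $\alpha=\Delta^2/(1+\gamma\Delta)$.

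Suppose that the eigenvalues of $M^{-1}K$ lie in $[K_-,K_+]$, and let $\kappa=K_+/K_-$. Following Polyak [17] we take

$$r=\frac{\sqrt\kappa-1}{\sqrt\kappa+1},\qquad \alpha=\frac4{(\sqrt{K_+}+\sqrt{K_-})^2}.\tag{6}$$

In the harmonic approximation $G(X)=K(X-X_*)$, where $X_*$ is the minimum. Each eigenmode of the error then obeys $y_{k+1}=2r\cos\theta\,y_k-r^2y_{k-1}$ for some real $\theta$. In terms of Chebyshev polynomials of the second kind the solution is $y_k=r^k[U_k(\cos\theta)-rU_{k-1}(\cos\theta)]y_0$. Since $|U_k|\le k+1$,

$$\|X_k-X_*\|\le(2k+1)\,r^k\,\|X_*\|,\tag{7}$$

in the norm defined by either $K$ or $M$. The energy error is therefore reduced by a factor $\epsilon$ after

$$O\big(\sqrt\kappa\,\log(\kappa/\epsilon)\big)\tag{8}$$

steps.

The same count holds for the full functional near a stable minimum $\Psi_*$, provided that $E$ is twice continuously differentiable there. Write $G(X)=K(X-X_*)+e(X)$. Given $\zeta>0$, we have $\|M^{-1}e(X)\|_M\le\zeta\|X-X_*\|_M$ on a fixed small ball around $X_*$, for all $\Psi$ close enough to $\Psi_*$. This is uniform in $M$, because $M$ lies between $K/K_+$ and $K/K_-$.

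By the solution just given, the term $e(X_j)$ contributes at most $\alpha\zeta(k-j)r^{k-j-1}\|X_j-X_*\|_M$ to the error at step $k$. Put $r'=(1+r)/2$ and $c=2\sup_k(2k+1)(r/r')^k=O(\sqrt\kappa)$. If $\alpha\zeta\le r'(1-r/r')^2/2$, induction on $k$ gives

$$\|X_k-X_*\|_M\le c\,r'^k\|X_*\|_M .$$

The iterates stay in the ball when $X_*$ is small enough, and Eq. (8) follows again.

## IV. Construction of the mass

We keep the shift $\omega$ of Eq. (3) as a parameter. The main case is $\omega=0$.

### A. Non self-consistent case: small gaps

We look for band masses $B_i$ that are equivalent to $A_i+\omega$ and easy to invert.

Let $\Pi$ be the orthogonal projector onto the complement of the columns of $\mu^{-1/2}\Psi$, and let $C=\mu^{-1/2}\Pi$. The map $u\mapsto\phi=Cu$ takes the range of $\Pi$ onto the range of $Q$, with $\langle\phi,\mu\phi\rangle=\|u\|^2$. Hence

$$CC^T=(Q\mu Q)^{-1}\le\mu^{-1}.$$

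By Eq. (3) and (ii), the operator $\hat A=C^TAC$ satisfies $\lambda_0\le\hat A\le1$ on the range of $\Pi$, where $\lambda_0=g/(g+2E_p)$.

Let $P_<$ project onto the basis plane waves with $T(q)<2E_p$. The ratio $(T-E_p)/(T+E_p)$ is at least $-1$ for these and at least $1/3$ for all others. Therefore

$$\hat A_+\equiv\hat A+\tfrac43\Pi P_<\Pi\qquad\text{satisfies}\qquad\tfrac13\le\hat A_+\le\tfrac73 ,\tag{9}$$

however small the gap may be. We approximate the inverse of $\hat A_+$ by the polynomial

$$Y=\tfrac37\sum_{j<k_1}\big(1-\tfrac37\hat A_+\big)^j .$$

It obeys $0\le Y\le\hat A_+^{-1}$ and $\|1-Y\hat A_+\|\le(6/7)^{k_1}$. We choose $k_1=O(\mathcal L)$ so that the last quantity is at most $\sqrt{\lambda_0}/4$. Let $\mathcal Z$ be the range of $CY\Pi P_<$. Its dimension is at most $m$.

We now show that for every $\phi$ in the range of $Q$ there is a $z\in\mathcal Z$ with

$$\langle\phi-z,\mu(\phi-z)\rangle\le4\langle\phi,A\phi\rangle .\tag{10}$$

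Write $\phi=Cu$ and take $z=\tfrac43CY\Pi P_<u=CY(\hat A_+-\hat A)u$. Then $\phi-z=Cu'$, with

$$u'=(1-Y\hat A_+)u+Y\hat Au .$$

The first term has norm at most $\sqrt{\lambda_0}\,\|u\|/4\le\|\hat A^{1/2}u\|/4$. For the second we use Eq. (9) and $\hat A\le\hat A_+$:

$$\|Y\hat Au\|\le\|\hat A_+^{-1}\hat Au\|\le\sqrt3\,\|\hat A_+^{-1/2}\hat Au\|\le\sqrt3\,\|\hat A^{1/2}u\| .$$

Since $1/4+\sqrt3<2$, Eq. (10) follows.

Let $Z$ be an orthonormal basis of $\mathcal Z$ in which $\Gamma=Z^TAZ$ is diagonal. We define

$$B_i^{-1}=CC^T+Z(\Gamma+\varepsilon_N-\varepsilon_i+\omega)^{-1}Z^T .\tag{11}$$

Put $A'=A_i+\omega$. The first term of Eq. (11) is at most $A'^{-1}$ by Eq. (3). The second equals $Z(Z^TA'Z)^{-1}Z^T$, which is also at most $A'^{-1}$. For a bound in the other direction we use the variational form of the inverse of a sum,

$$\langle\phi,B_i\phi\rangle=\min_{z\in\mathcal Z}\big[\langle z,A'z\rangle+\langle\phi-z,\mu(\phi-z)\rangle\big].$$

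With the $z$ of Eq. (10), the second term is at most $4\langle\phi,A'\phi\rangle$. Since $A'\le\mu$, the triangle inequality bounds the first by $9\langle\phi,A'\phi\rangle$. We obtain

$$\tfrac12(A_i+\omega)\le B_i\le13\,(A_i+\omega).\tag{12}$$

Building $\Pi$, $Z$ and $\Gamma$ requires $O(mk_1)$ applications of $H$ to single vectors and $\tilde O(nN^2)$ operations in all. Moreover, Eq. (11) comes in factored form:

$$B_i^{-1}=C_iC_i^T,\qquad C_i=\big[\,C,\ \ Z(\Gamma+\varepsilon_N-\varepsilon_i+\omega)^{-1/2}\,\big].$$

Applying $C_i$ or its transpose to one vector takes $\tilde O(nN)$ operations. This factorization is what makes the next step affordable.

### B. Self-consistent case: charge sloshing

Let $B$ and $\mathcal C$ act on band $i$ as $B_i$ and $C_i$. We include the whole Hartree term in the mass,

$$M_0=B+J^TwJ .$$

Eq. (12) and $A_i\ge g$ give

$$\frac{M_0}{13(1+\omega/g)}\le K_0\le2M_0 .\tag{13}$$

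It remains to invert $M_0$. With $F=w^{1/2}J\mathcal C$, the Woodbury identity gives

$$M_0^{-1}=\mathcal C\,\big(1-F^T\mathcal E^{-1}F\big)\,\mathcal C^T,\qquad\mathcal E=1+\chi,\qquad\chi=FF^T .\tag{14}$$

The operator $\mathcal E$ acts on densities. We shall compare $\chi$ with

$$\chi_\omega=w^{1/2}J(D+\omega)^{-1}J^Tw^{1/2},\qquad d(\omega)=\operatorname{Tr}\frac{\chi_\omega}{1+\chi_\omega}.\tag{15}$$

At the minimum, $1+\chi_0$ is the symmetrized dielectric matrix of the random phase approximation. Thus $d(0)$ counts the density modes that are appreciably screened. By Eq. (12), $\chi\le2\chi_\omega$, and so $\operatorname{Tr}\chi(1+\chi)^{-1}\le2d(\omega)$. Since $\|J\|^2\le n/\Omega$, we also have

$$\|\chi\|\le\chi_{\max}\equiv1+2n\|w\|/(\Omega g),\qquad\log\chi_{\max}=O(\mathcal L).$$

We have $\chi=\sum\xi\xi^T$, where $\xi$ runs over the at most $N(n+m)$ columns of $F$. Each column is $w^{1/2}$ applied to the product of one $\psi_i$ with one column of $C_i$. A single column therefore costs $\tilde O(nN)$ operations, while $F$ or $F^T$ is applied to a vector in $\tilde O(nN^2)$. We cannot form all the columns, and we sample them instead.

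We use the matrix Chernoff inequality in the following form [18]. Consider independent positive semidefinite matrices of dimension $n'$, each of norm at most $1/b$, whose expectations sum to the identity. Then their sum lies between $1/2$ and $3/2$, except with probability at most $2n'e^{-b/12}$.

Let $\mathcal E_\lambda=\lambda+\chi$. We let $\lambda$ decrease by factors of 2, from the first power of 2 above $\chi_{\max}$ down to 1. At each stage we construct an operator $\tilde{\mathcal E}_\lambda$, equal to $\lambda$ plus a weighted sum of a few terms $\xi\xi^T$, such that

$$\tfrac12\mathcal E_\lambda\le\tilde{\mathcal E}_\lambda\le\tfrac32\mathcal E_\lambda .\tag{16}$$

At the first stage $\tilde{\mathcal E}_\lambda=\lambda$ is sufficient.

Suppose that Eq. (16) holds for $2\lambda$. Then $\frac12\mathcal E_\lambda\le\tilde{\mathcal E}_{2\lambda}\le3\mathcal E_\lambda$. Hence $\xi^T\tilde{\mathcal E}_{2\lambda}^{-1}\xi$ lies between $\tau/3$ and $2\tau$, where $\tau=\xi^T\mathcal E_\lambda^{-1}\xi$. We apply $F^T\tilde{\mathcal E}_{2\lambda}^{-1/2}$ to $O(\mathcal L)$ independent standard Gaussian vectors. The component belonging to $\xi$ is Gaussian with variance $\xi^T\tilde{\mathcal E}_{2\lambda}^{-1}\xi$. By the tail bound for chi-square variables, the sample mean squares of all components lie between $1/2$ and $3/2$ times their variances, with high probability. Multiplying them by 6, we obtain for every column a number $\tilde\tau$ with $\tau\le\tilde\tau\le18\tau$. No column has been formed so far at this stage.

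We now keep each column independently with probability $p_\xi=\min(1,b\tilde\tau)$, where $b=O(\mathcal L)$, and set

$$\tilde{\mathcal E}_\lambda=\lambda+\sum_{\rm kept}\xi\xi^T/p_\xi .$$

Its expectation is $\mathcal E_\lambda$. After conjugation by $\mathcal E_\lambda^{-1/2}$, each term with $p_\xi<1$ has norm at most $\tau/p_\xi\le1/b$. The remaining terms are deterministic and can be split into pieces of norm at most $1/b$. The Chernoff inequality then gives Eq. (16).

Since $\sum\tau=\operatorname{Tr}\chi(\lambda+\chi)^{-1}\le2d(\omega)$, the scalar Chernoff bound shows that the number of kept columns is $s=O(\mathcal L\,[1+d(\omega)])$ with high probability. There are $O(\mathcal L)$ stages, and we choose the constants so that the total probability of failure is at most $\eta$. A thin singular value decomposition of the kept columns takes $O(ns^2)$ operations. After it, any power of $\tilde{\mathcal E}_\lambda$ is applied in $O(n(1+s))$ operations.

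We cannot simply insert $\tilde{\mathcal E}_1$ in Eq. (14), because the two terms there nearly cancel for a sloshing mode. We use it to precondition a short iteration. Let $W=2\tilde{\mathcal E}_1$, so that $\mathcal E\le W\le3\mathcal E$, and put

$$Y'=\sum_{j<k_2}(1-W^{-1}\mathcal E)^jW^{-1}.$$

This operator is symmetric, and

$$0\le\mathcal E^{-1}-Y'=\mathcal E^{-1/2}\big(1-\mathcal E^{1/2}W^{-1}\mathcal E^{1/2}\big)^{k_2}\mathcal E^{-1/2}\le(2/3)^{k_2}\,\mathcal E^{-1}.$$

We choose $k_2=O(\mathcal L)$ so that $(2/3)^{k_2}\le1/(1+\chi_{\max})$, and define the mass by

$$M^{-1}=\mathcal C\,(1-F^TY'F)\,\mathcal C^T .\tag{17}$$

Using $F^T\mathcal E^{-1}F\le1$ and $M_0\le(1+\chi_{\max})B$, we find

$$0\le M^{-1}-M_0^{-1}\le\frac{B^{-1}}{1+\chi_{\max}}\le M_0^{-1}.$$

Thus $M_0/2\le M\le M_0$. Together with Eq. (13) and (iii), this shows that we may take

$$K_-=\frac{s_1}{13(1+\omega/g)},\qquad K_+=4s_2,\qquad\kappa=52\,\sigma\,(1+\omega/g).\tag{18}$$

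For $\omega=0$ the gap, the cell and the cutoff have all disappeared. For the Hartree functional Eq. (6) then gives $r<0.76$. The mass enters Eq. (5) only as a factor multiplying the exact force, so the stationary points are those of the unmodified functional.

## V. The number of screened modes

The cost of building the mass depends on $d(\omega)$. A priori this could be as large as the dimension of the space of densities, and we now show that it is much smaller.

We use one consequence of the min-max principle. If $0\le\chi\le\chi'+\chi''$, with $\chi'$ and $\chi''$ positive semidefinite and $\chi'$ of rank $\nu$, then the $(j+\nu)$th largest eigenvalue of $\chi$ is at most the $j$th largest of $\chi''$. Hence

$$\operatorname{Tr}\frac\chi{1+\chi}\le\nu+\operatorname{Tr}\frac{\chi''}{1+\chi''}\le\nu+\operatorname{Tr}\chi''.\tag{19}$$

Split $w=w_<+w_>$, where $w_<$ contains the wavevectors with $T(p)<2E_p$. The nonzero eigenvalues of $\chi_\omega$ are those of $(D+\omega)^{-1/2}J^TwJ(D+\omega)^{-1/2}$, to which $w_<$ contributes a term of rank at most $m$. The long wavelengths responsible for sloshing therefore add at most $m$ to $d(\omega)$, for any shape of the cell. We are left with

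$$\chi_\omega^>=\sum_iw_>^{1/2}\,\psi_i\,(A_i+\omega)^{-1}\,\psi_i\,w_>^{1/2},\tag{20}$$

where $\psi_i$ acts by multiplication.

We have $w_>(p)\le12\pi/\mu(p)$. For any normalized orbital $\psi$ with Fourier coefficients $\hat\psi(q)$, the Cauchy–Schwarz inequality then gives

$$\operatorname{Tr}\big[w_>\,\psi\,\mu^{-1}\psi\big]\le\sum_q|\hat\psi(q)|^2\,\frac1\Omega\sum_p\frac{12\pi}{\mu(p)\,\mu(p+q)}\le12\pi\Theta .\tag{21}$$

Each resolvent in Eq. (20) can be bounded in two ways. With $g_i=g+\varepsilon_N-\varepsilon_i$, Eq. (3) gives

$$(A_i+\omega)^{-1}\le\Big(1+\frac{2E_p}{g_i+\omega}\Big)\mu^{-1}.$$

Alternatively, $(A_i+\omega)^{-1}\le A^{-1}=C\hat A^{-1}C^T$. By Eq. (9), $\hat A^{-1}-\hat A_+^{-1}$ is positive semidefinite and has rank at most $m$. So $(A_i+\omega)^{-1}$ is at most $3\mu^{-1}$ plus an operator of rank at most $m$.

We use the second bound for the $j_0$ highest occupied levels and the first for the others. Eqs. (19) and (21) give, for any $0\le j_0\le N$,

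$$d(\omega)\le(j_0+1)m+36\pi\Theta j_0+12\pi\Theta\sum_{i\le N-j_0}\Big(1+\frac{2E_p}{g_i+\omega}\Big).\tag{22}$$

### A. Arbitrary systems

Taking $j_0=N$ and $j_0=0$ in Eq. (22), we find

$$d(\omega)=O(N^2),\qquad d(\omega)=O\Big(N+\frac{NE_p}{g+\omega}\Big).\tag{23}$$

### B. Bounded density of states

Suppose that, for every $x\ge0$, at most $j_0+Nx/E_0$ occupied levels lie within $x$ of the highest one. Here $E_0$ is an energy of the order of the bandwidth and $j_0$ allows for degeneracy. Nothing is assumed about the gap or the empty levels. The $j$th level from the top then has $g_i\ge(j-j_0)E_0/N$, and Eq. (22) gives

$$d(0)=O\Big(N\Big[1+j_0+\frac{E_p}{E_0}(1+\log N)\Big]\Big).\tag{24}$$

### C. Local potentials on a grid

On a grid no assumption on the spectrum is needed, even if a flat band lies at the Fermi level. We show in the Appendix that at the minimum

$$d(0)=O(N\mathcal L^{10}).\tag{25}$$

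Since $d(0)$ depends continuously on the occupied subspace, Eqs. (24) and (25) extend from the minimum to reference states near it.

## VI. Implementation and operation count

Starting from the reference orbitals, the calculation has three stages.

1. Build $\Pi$, $Z$ and $\Gamma$, in $\tilde O(nN^2)$ operations.
2. Build $\tilde{\mathcal E}_1$. Each value of $\lambda$ requires $O(\mathcal L)$ applications of $F^T$, the formation of $s$ columns and one decomposition. The total is $\tilde O(n[N+d(\omega)]^2)$.
3. Iterate Eq. (5) with the mass of Eq. (17). One application of $M^{-1}$ costs $\tilde O(nN^2+nd(\omega))$, which is $\tilde O(nN^2)$ by Eq. (23).

Combining these costs with Eqs. (8) and (18), the work needed to reduce the energy error by a factor $\epsilon\le1/2$ is

$$\tilde O\Big(n\,[N+d(\omega)]^2+nN^2\sqrt{\sigma(1+\omega/g)}\,\log\frac1\epsilon\Big).\tag{26}$$

We can now state the result. Let $\Psi_*$ be a local minimum around which the energy is twice continuously differentiable and (i)–(iii) hold, and let the reference orbitals be sufficiently close to it. The following statements hold with probability at least $1-\eta$.

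**(a)** With $\omega=0$, in either discretization, the dynamics converges in $O(\sqrt\sigma\log(\sigma/\epsilon))$ steps. The constant is independent of the gap, of the size and shape of the cell, and of the cutoff.

**(b)** On a grid the total work, including the construction of the mass, is

$$\tilde O\big(\sqrt\sigma\;nN^2\log(1/\epsilon)\big).\tag{27}$$

The same bound holds for plane waves under the condition of Sec. V B, when $j_0$ and $E_p/E_0$ are bounded.

**(c)** For plane waves with no condition on the density of states, the total work is

$$\tilde O\big(\sqrt\sigma\;nN^2\,(1+E_p/g)^{2/5}\log(1/\epsilon)\big).\tag{28}$$

Statement (a) follows from Eqs. (8) and (18), and (b) from Eqs. (24)–(26). For (c) we insert the second bound of Eq. (23) in Eq. (26). If $g\le E_p/32$ we choose $\omega=E_p^{4/5}g^{1/5}$, which makes both $(E_p/\omega)^2$ and $\sqrt{\omega/g}$ equal to $(E_p/g)^{2/5}$. Otherwise we choose $\omega=0$.

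For comparison, the estimates of Ref. [2] give a work proportional to $nN^2g^{-1/2}$, multiplied by $L^{1/2}$ in a metal when the Coulomb interaction is retained. Eq. (27) replaces both factors by logarithms, and Eq. (28) improves on both in every case. There is no conflict with the optimality of the square-root law for a given spectrum, since the spectrum itself has been changed.

The first-order response to a perturbation $\delta V$ solves $KX=-Q\,\delta V\,\Psi_*$. This problem is exactly harmonic. Statements (a)–(c) therefore apply to it from an arbitrary initial guess, and the mass is built only once for all perturbations.

## VII. Conclusions

We have constructed a fictitious mass that compresses the spectrum of the self-consistent electronic dynamics into an interval of ratio $52\sigma$. It removes the small-gap slowdown and charge sloshing together, without changing the Coulomb interaction. Under the conditions of statement (b), converging the electrons from a nearby state costs only logarithmic factors more than a single step of steepest descent.

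The result has limits. Like the square-root law that it improves, it describes the approach to a minimum. We have not estimated the size of the neighborhood in which it holds, and we expect this to shrink with the gap. The factor $\sigma$ remains and diverges at an electronic instability. The mass is built for fixed ions, so its use in ionic dynamics would need a separate analysis. Finally, we have not optimized the constants or the powers of the logarithms, and we report no numerical tests. The system size at which the scheme becomes faster in practice remains to be determined.

## Appendix

Here we prove Eq. (25). The idea that products of low-lying orbitals span a space of nearly linear dimension underlies density fitting, and was studied mathematically by Lu and Steinerberger [19]. We derive the estimate that we need directly on the grid.

We work at the minimum and set $\varepsilon_N=0$, so that $H=T+V$ with $|V|\le E_p/2$. Let $\phi_j$ be the eigenstates with energy at most $E_p$, including the occupied ones, and let $P$ project onto them. On the higher states $A^{-1}\le3(A+2E_p)^{-1}$. By Eq. (3) we therefore have $A_i^{-1}\le P/g+3\mu^{-1}$. Eqs. (20) and (21) give

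$$\chi_0^>\le\frac1g\sum_{j,l}w_>^{1/2}|\phi_j\phi_l\rangle\langle\phi_j\phi_l|w_>^{1/2}+\chi'',\qquad\operatorname{Tr}\chi''\le36\pi\Theta N .\tag{A1}$$

Divide the grid into $O(N)$ boxes with edges between $\ell$ and $4\ell$, and let $1_c$ be the indicator of box $c$. We first show that, for $\Lambda\ge1$, the operator $1_cP$ is within $\delta=3e^{3/2-\Lambda}$ in norm of an operator of rank $\nu=O(\Lambda^5)$.

Put $h=H/E_p+1/2$. Then $h\ge T/E_p$, and the spectrum of $h$ lies in $[0,\beta]$ with $\beta=1+6\ell^2/a^2$. Since $\|e^hP\|\le e^{3/2}$, it suffices to approximate $1_ce^{-h}$ within $3e^{-\Lambda}$.

There is a polynomial $u$ of degree $O(\sqrt{\Lambda\max(\beta,\Lambda)})$ that differs from $e^{-x}$ by at most $e^{-\Lambda}$ on $[0,\beta]$ (Ref. [20], Theorem 4.1). In our case this degree is $k=O(\Lambda\ell/a)$. Let $U$ be the set of sites within $k$ steps of the box. Its volume is $|U|=O(\Lambda^3\ell^3)$. Let $h_U$ be the restriction of $h$ to $U$, whose spectrum also lies in $[0,\beta]$. Because $h$ connects only neighboring sites, $1_cu(h)=1_cu(h_U)$, and so

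$$\|1_ce^{-h}-1_ce^{-h_U}\|\le2e^{-\Lambda}.$$

Furthermore $(h_U+1)^{-1}\le E_p1_U\mu^{-1}1_U$. The number of eigenvalues of $h_U$ below $\Lambda$ is therefore at most

$$(\Lambda+1)^2E_p^2\operatorname{Tr}(1_U\mu^{-2})=(\Lambda+1)^2E_p^2\,|U|\,\Theta=O(\Lambda^5).$$

The other eigenvalues contribute at most $e^{-\Lambda}$ to $e^{-h_U}$ in norm. This proves the claim.

Let $\pi_c$ project onto the leading left singular vectors of $1_cP$, at most $\nu$ in number, so that $\|(1_c-\pi_c)P\|\le\delta$. Put $\phi_j'=\sum_c\pi_c\phi_j$. The rank of $(1_c-\pi_c)P$ is at most the number of sites in the box, and hence

$$\sum_j\|\phi_j-\phi_j'\|^2\le n\delta^2 .$$

The boxes are disjoint, so all the products $\phi_j'\phi_l'$ lie in one space of dimension $O(N\nu^2)$. Both $\sum_j\phi_j^2$ and $\sum_j\phi_j'^2$ are at most $n/\Omega$ at every site. Writing

$$\phi_j\phi_l-\phi_j'\phi_l'=(\phi_j-\phi_j')\phi_l+\phi_j'(\phi_l-\phi_l'),$$

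we obtain

$$\sum_{j,l}\|\phi_j\phi_l-\phi_j'\phi_l'\|^2\le4n^2\delta^2/\Omega .$$

Finally we use $|x+y\rangle\langle x+y|\le2|x\rangle\langle x|+2|y\rangle\langle y|$. The first term in Eq. (A1) is then bounded by an operator of rank $O(N\nu^2)$ plus one of trace at most $8\|w_>\|n^2\delta^2/(\Omega g)$. Since $\|w_>\|\le4\pi/E_p$ and $\Omega\ge\ell^3$, a choice $\Lambda=O(\mathcal L)$ makes this trace smaller than 1. Eq. (19) now gives

$$d(0)\le m+O(N\mathcal L^{10})+1+36\pi\Theta N,$$

which is Eq. (25).
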